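\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\crf}{\operatorname{crf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Deeply ramified fields and independent defect]{An elementary approach to deeply ramified fields and independent defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give short proofs of the main results of Kuhlmann and Rzepka on semitame, deeply ramified and roughly deeply ramified fields: these classes are closed under algebraic extensions, they satisfy descent, and they can be characterized by independent defect. Ascent and finite descent both follow from a linear relation between $x,x^p,\ldots,x^{p^n}$ in an extension of degree $n$. Independence of the defect is a consequence of ascent, and the converse is obtained by factoring polynomials of degree less than $p$. The arguments apply to valuations of any rank, in equal and in mixed characteristic.
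\end{abstract}

\maketitle

\section{Introduction}
Deeply ramified fields generalize perfectoid fields to valuations of arbitrary rank that need not be complete. They may have extensions with nontrivial defect, but Kuhlmann and Rzepka \cite{KR} showed that only one of the two types of defect can occur, that this essentially characterizes such fields, and that the class is closed under algebraic extensions. Our purpose is to give simple proofs of these results. We begin with the definitions.

The valuation ring, valuation ideal, value group and residue field of a valued field $(K,v)$ are written $\cO_K$, $\cM_K$, $vK$ and $Kv$. Its completion is $\hat K$. We fix an extension of $v$ to the algebraic closure $\tilde K$, and assume throughout that $\chara Kv=p>0$. If $\chara K=p$, then $vp=\infty$.

A finite extension $(L|K,v)$ is {\bf unibranched} if $v$ has only one extension from $K$ to $L$. In this case the Lemma of Ostrowski states that
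\[
[L:K]\>=\>p^\nu\,(vL:vK)\,[Lv:Kv]
\]
for an integer $\nu\geq 0$. A unibranched extension is a {\bf defect extension} if $\nu>0$. It is {\bf tame} if $\nu=0$, $p\nmid(vL:vK)$ and $Lv|Kv$ is separable. Thus a defect extension of prime degree has degree $p$ and is {\bf immediate}: $vL=vK$ and $Lv=Kv$.

For a Galois defect extension $\cE=(L|K,v)$ of degree $p$ and a generator $\sigma$ of its Galois group, put
\[
\Sigma_\cE\>:=\>\left\{\left. v\,\frac{\sigma f-f}{f}\>\right|\> f\in L\setminus K\right\}.
\]
The choice of $\sigma$ plays no role (Lemma~\ref{Sigma}). The extension has {\bf independent defect} if $\Sigma_\cE=\{\alpha\in vK\mid\alpha>H\}$, where $H$ is a proper convex subgroup of $vK$ for which $vK/H$ has no smallest positive element. Otherwise it has {\bf dependent defect}. Let $K'$ be $K(\zeta_p)$, with $\zeta_p$ a primitive $p$-th root of unity, if $\chara K=0$, and let $K'=K$ if $\chara K=p$. Then $(K,v)$ is an {\bf independent defect field} if no Galois defect extension of degree $p$ of $(K',v)$ has dependent defect.

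The fields we study are defined by the following axioms.
\sn
{\bf (DRvr)} The Frobenius of $\cO_{\hat K}/p\cO_{\hat K}$ is surjective.
\sn
{\bf (DRst)} $vK$ is $p$-divisible.
\sn
{\bf (DRvg)} No quotient of two convex subgroups of $vK$ is isomorphic to $\Z$.
\sn
{\bf (DRvp)} $vp$ is not the smallest positive element of $vK$.
\sn
Clearly, (DRst)$\Rightarrow$(DRvg)$\Rightarrow$(DRvp). A field satisfying (DRvr) is {\bf semitame} if it satisfies (DRst), {\bf deeply ramified} if it satisfies (DRvg), and {\bf roughly deeply ramified}, or an {\bf rdr field}, if it satisfies (DRvp). Gabber and Ramero define deeply ramified fields by the vanishing of a module of differentials. For nontrivial valuations the two definitions agree by \cite[6.6.12]{GR}. As in \cite{KR} and \cite{CK}, we work with the axioms only.

The first result combines Theorems 1.5 and 1.8 of \cite{KR}.
\begin{theorem}\label{updown}
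Let $(L|K,v)$ be an algebraic extension. If $(K,v)$ is an rdr field, then so is $(L,v)$. The converse holds if $L|K$ is finite. Both assertions remain true with ``deeply ramified'' or ``semitame'' in place of ``rdr''.
\end{theorem}

Write $K^r$ for the absolute ramification field of $(K,v)$, that is, the maximal tame extension of its henselization $K^h$. Here descent holds without a finiteness condition \cite[Theorem 1.6]{KR}.
\begin{theorem}\label{ram}
$(K,v)$ is an rdr field if and only if $(K^r,v)$ is, and in this case $(K^r,v)$ is deeply ramified. Likewise, $(K,v)$ is semitame if and only if $(K^r,v)$ is.
\end{theorem}

If $\chara K=0$, let $(vK)_{vp}$ be the convex subgroup of $vK$ generated by $vp$, and let $\crf(K,v)$ be the residue field of the coarsest coarsening of $v$ with residue characteristic $p$. This is the quotient field of $\cO_K/\sqrt{p\cO_K}$. If $\chara K=p$, put $(vK)_{vp}=vK$ and $\crf(K,v)=Kv$. The connection with the defect is made by the main theorem \cite[Theorem 1.10]{KR}.
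\begin{theorem}\label{main}
1) $(K,v)$ is an rdr field if and only if $(vK)_{vp}$ is $p$-divisible, $\crf(K,v)$ is perfect, and $(K,v)$ is an independent defect field.
\sn
2) Let $v$ be nontrivial. Then $(K,v)$ is semitame if and only if each unibranched Galois extension of $(K',v)$ of prime degree is tame or has independent defect.
\end{theorem}

Let us compare the known proofs. For deeply ramified fields, ascent was first proved by almost ring theory \cite[Corollary 6.6.16]{GR}; for perfectoid fields see also \cite[Theorem 3.7]{S} and \cite[Section 3.5]{KL}. The proofs in \cite{KR} compute $\Sigma_\cE$ by means of Kaplansky's approximation theory, pass to $K^r$, and then climb up and down towers of extensions of degree $p$, with a separate argument for each kind of step. Cutkosky and Kuhlmann \cite{CK} use the resulting theorems as input for their proof of the theorem of Gabber and Ramero.

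The shortest earlier argument known to us is due to Gitin, Koenigsmann and Stock \cite{GKS}, and concerns ascent for rdr fields of mixed characteristic. Following Jahnke and Kartas \cite{JK}, they pass to saturated ultrapowers and apply a Taming Theorem, which translates the rdr property into a property of a coarsening. In this approach, (DRvr) is reflected in the perfectness of a residue field of the ultrapower.

We work directly in the given fields. It is classical that in characteristic $p$, a relation $c_0x+c_1x^p+\ldots+c_nx^{p^n}=0$ with $c_0\neq 0$ over a perfect field exhibits $x$ as a $p$-th power. Lemma~\ref{key} is a version of this observation with an error term, and it takes the place of the ultrapower and the Taming Theorem. Ascent and finite descent follow from it by one substitution each, in both characteristics. We then reverse the order of \cite{KR} and deduce independence of the defect from ascent, by approximating elements of the upper field by $p$-th powers. The proofs of Theorems~\ref{updown} and~\ref{main} use no henselization, ramification field, reduction to rank $1$, pseudo Cauchy sequences or model theory.

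Several auxiliary ideas are borrowed. Lemma~\ref{basic} is essentially contained in \cite[Section 4.1]{KR}, and part 2) of Lemma~\ref{Sigma} is a form of the idempotence criterion in \cite[Theorem 1.4]{CKR}. Averaging over conjugates, as in Lemma~\ref{average}, is familiar from Ax \cite{A}. In Proposition~\ref{dep}, the Kummer extension is the one considered in \cite{KR}, the deformation of $X^p-a$ into an Artin-Schreier polynomial comes from \cite{K}, and the use of linear factors is customary in the theory of minimal pairs. We prove everything we need from these sources.

\section{Preliminaries}
We use the following standard facts; see \cite[Chapter VI]{B} or \cite[Chapter 3]{EP}. Let $N|K$ be finite. Then $\sum_w(wN:vK)[Nw:Kv]\leq[N:K]$, where $w$ runs through the extensions of $v$ to $N$. These extensions are conjugate if $N|K$ is normal. They correspond bijectively to the maximal ideals of the integral closure of $\cO_K$ in $N$, and their valuation rings are the localizations at these ideals. For Theorem~\ref{ram} only, we also use that $K^r|K^h$ is tame and that $vK^r$ is divisible by all primes other than $p$; see \cite[Chapter 5]{EP}.

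If $v$ is trivial, then our three classes consist of the perfect fields, there are no defect extensions, and $K^r$ is the separable closure of $K$. The theorems are then standard facts on perfect fields. {\bf From now on, $v$ is nontrivial.}

\subsection{Value groups}
\begin{lemma}\label{groups}
Let $(L|K,v)$ be algebraic.
\sn
1) If $vK$ is $p$-divisible, then so is $vL$. The converse holds if $L|K$ is finite or $L=K^r$. The same is true for $(vK)_{vp}$ and $(vL)_{vp}$.
\sn
2) If $vK$ satisfies (DRvg), then so does $vL$. The converse holds if $L|K$ is finite.
\end{lemma}
\begin{proof}
1): Let $vK$ be $p$-divisible and $\alpha\in vL$. Some $mp^k\alpha$ with $p\nmid m$ lies in $vK=p^{k+1}vK$. Hence $m\alpha\in p\,vK$, and so $\alpha\in p\,vL$. For the converse it suffices that $vL/vK$ has no element of order $p$. This holds if $L=K^r$, and it holds if $vL/vK$ is finite and $p$-divisible. The same arguments apply to $(vK)_{vp}=vK\cap(vL)_{vp}$.
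\sn
2): Intersection with $vK$ is a bijection between the convex subgroups of $vL$ and those of $vK$. Each nonzero quotient of convex subgroups of $vK$ is a subgroup of the corresponding torsion free quotient for $vL$, of finite index if $L|K$ is finite. Now nonzero subgroups of $\Z$ are isomorphic to $\Z$, and so are torsion free abelian groups containing $\Z$ with finite index.
\end{proof}

\subsection{Approximation by $p$-th powers}
We call $\gamma\in v\tilde K$ {\bf admissible} if $0<\gamma\leq vp$. This notion does not change under algebraic extensions, and each admissible value is bounded above by an admissible value in $vK$. We write $x\equiv_\gamma y$ for $v(x-y)\geq\gamma$. For admissible $\gamma$ we will constantly use that
\[
(x\pm y)^p\>\equiv_\gamma\> x^p\pm y^p\qquad\mbox{for }x,y\in\cO_{\tilde K}\>.
\]
We say that $K$ is {\bf perfect modulo $\gamma$} if for each $a\in\cO_K$ there is $c\in K$, necessarily in $\cO_K$, with $a\equiv_\gamma c^p$. By iteration, $a$ is then congruent to a $p^k$-th power for every $k$.

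\begin{lemma}\label{basic}
1) (DRvr) holds if and only if $K$ is perfect modulo every admissible value.
\sn
2) If $(K,v)$ is an rdr field, then $(vK)_{vp}$ is $p$-divisible and $\crf(K,v)$ and $Kv$ are perfect.
\sn
3) Let $(vK)_{vp}$ be $p$-divisible. If there is an integer $m\geq1$ such that $K$ is perfect modulo $\gamma/m$ for every admissible $\gamma$, then $(K,v)$ is an rdr field.
\end{lemma}
\begin{proof}
1): If $\chara K=0$, use $\cO_K/p\cO_K=\cO_{\hat K}/p\cO_{\hat K}$. If $\chara K=p$, then the Frobenius multiplies values by $p$, so $\cO_{\hat K}^p$ is the closure of $\cO_K^p$ in $\hat K$. Hence (DRvr) means that $\cO_K^p$ is dense in $\cO_K$.
\sn
2): The assertion on the residue fields is immediate from 1). If $a\in K$ with $0\leq va<vp$, choose an admissible $\gamma>va$ and $c\in K$ with $a\equiv_\gamma c^p$. Then $va=pvc$. This settles the case $\chara K=p$. If $\chara K=0$, then by (DRvp), $vp$ is the sum of two such values, so it is also divisible by $p$. Every element of $(vK)_{vp}$ has the form $k\,vp+\alpha$ with $k\in\Z$ and $0\leq\alpha<vp$.
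\sn
3): Axiom (DRvp) is clear. If $\chara K=p$, then $m\gamma$ is admissible along with $\gamma$, and 1) applies. Let $\chara K=0$. Enlarge $m$ to a power of $p$ and choose $t\in K$ with $vt^p=vp/m$. Given $a\in\cO_K$, write successively $a=c_0^p+t^pa_1$, $a_1=c_1^p+t^pa_2,\,\ldots$ with $c_i,a_i\in\cO_K$. Then
\[
a\>\equiv_{vp}\>\sum_{i<m}(t^ic_i)^p\>\equiv_{vp}\>\Bigl(\,\sum_{i<m}t^ic_i\Bigr)^p.\qedhere
\]
\end{proof}

The next lemma is needed for the converse in Theorem~\ref{main}. Its case b) is used only for Theorem~\ref{ram}.
\begin{lemma}\label{average}
Let $\gamma\in vK$ be admissible, $a\in\cO_K$, and $b\in\tilde K$ with $a\equiv_\gamma b^p$. Assume that a) $[K(b):K]<p$, or b) $b\in K^r$. Then $a\equiv_\gamma c^p$ for some $c\in K$.
\end{lemma}
\begin{proof}
The extension $N:=K(b)$ of $K$ is separable. Let $A$ be the integral closure of $\cO_K$ in $N$ and $\mathfrak m=A\cap\cM_N$. Choose $\pi\in K$ of value $\gamma$. Since $\cO_N=A_{\mathfrak m}$, there is $s\in A\setminus\mathfrak m$ with $sb\in A$ and $s(a-b^p)\in\pi A$. By the Chinese Remainder Theorem, we can multiply $s$ by an element of $A$ so that $s$ lies in all other maximal ideals of $A$ and has any prescribed residue $\xi\neq0$ in $A/\mathfrak m=Nv$.

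Let $\tau$ run through the $K$-embeddings of $N$ in $\tilde K$. They map $A$ into $\cO_{\tilde K}$, so $a(\tau s)^p\equiv_\gamma(\tau(sb))^p$. Summing over $\tau$, we find
\[
a\,(\Tr_{N|K}s)^p\>\equiv_\gamma\>(\Tr_{N|K}sb)^p\>.
\]
It therefore suffices to choose $\xi$ so that $\Tr_{N|K}s$ is a unit. Only those $\tau$ with $v\tau=v$ on $N$ contribute to its residue.

In case a), take $\xi=1$. Each such $\tau$ contributes $1$, and their number lies between $1$ and $p-1$.

In case b), these $\tau$ are the restrictions of the $K^h$-embeddings of $N.K^h$. As $K^h$ is henselian, the characteristic polynomial of $s$ in $N.K^h|K^h$ reduces to a power of that of $\xi$ in $Nv|Kv$. The exponent is $e=[N.K^h:K^h]/[Nv:Kv]$, so the residue in question is $e\Tr_{Nv|Kv}\xi$. By tameness, $p\nmid e$ and $Nv|Kv$ is separable. Hence any $\xi$ of nonzero trace will do.
\end{proof}

\section{Defect extensions of prime degree}
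\subsection{The set $\Sigma_\cE$}
In this subsection, $\cE=(L|K,v)$ is a Galois defect extension of degree $p$, and $\sigma$ generates its Galois group. Then $v\sigma=v$. Since $\cE$ is immediate, we have
\begin{equation}\label{units}
\Sigma_\cE=\{v(\sigma f-f)\mid f\in\cO_L^\times\setminus K\}
\quad\mbox{and}\quad \sigma h-h\in\cM_L\mbox{ for all }h\in\cO_L\>.
\end{equation}
Indeed, every $f\in L^\times$ can be scaled to a unit by an element of $K$, and $h\in\cO_K+\cM_L$.

\begin{lemma}\label{Sigma}
1) $\Sigma_\cE$ is a nonempty final segment of $vK^{>0}$ that does not depend on $\sigma$. If $\chara K=0$, then it contains $vp$.
\sn
2) $\cE$ has independent defect if and only if for each $\alpha\in\Sigma_\cE$ there is $\beta\in\Sigma_\cE$ with $2\beta\leq\alpha$.
\end{lemma}
\begin{proof}
1): By (\ref{units}), $\Sigma_\cE$ consists of positive values. Replacing a unit $f$ by $1+df$ with $0\ne d\in\cM_K$ increases $v(\sigma f-f)$ by $vd$. So $\Sigma_\cE$ is a final segment. A telescoping sum gives $v(\sigma^if-f)\geq v(\sigma f-f)$, and by symmetry equality holds if $\sigma^i\neq{\rm id}$. If $\chara K=0$, take $f\neq0$ of trace $0$. Then $pf=\sum_{i<p}(f-\sigma^if)$, so $vp\geq v\frac{\sigma f-f}{f}$.
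\sn
2): Suppose that the defect is independent, with convex subgroup $H$. Since $vK/H$ has no smallest positive element, each $\alpha\in\Sigma_\cE$ is a sum of two elements larger than $H$. Take $\beta$ to be the smaller one.

Conversely, assume the condition and put $H=\{\delta\in vK\mid |\delta|\notin\Sigma_\cE\}$. This set is convex and symmetric. It is closed under doubling, because $2\delta\in\Sigma_\cE$ implies $\delta\in\Sigma_\cE$. So $H$ is a proper convex subgroup, and $\Sigma_\cE=\{\alpha\in vK\mid\alpha>H\}$. For $\alpha,\beta$ as in the condition we have $0<\beta+H<\alpha+H$, so $vK/H$ has no smallest positive element.
\end{proof}

\begin{proposition}\label{indep}
If $(L,v)$ satisfies (DRvr), then $\cE$ has independent defect.
\end{proposition}
\begin{proof}
We check the condition in part 2) of Lemma~\ref{Sigma}. By part 1) we may assume that $\alpha\leq vp$, so that $\alpha$ is admissible. Choose $\pi\in K$ and $f\in\cO_L^\times$ with $v\pi=v(\sigma f-f)=\alpha$. By Lemma~\ref{basic}, $f=g^p+\pi h$ with $g\in\cO_L^\times$ and $h\in\cO_L$. Put $z=\sigma g-g$. Both $z$ and $\sigma h-h$ lie in $\cM_L$, and $p\in\pi\cO_L$. Hence
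\[
\sigma f-f\>=\>(g+z)^p-g^p+\pi(\sigma h-h)\>\in\> z^p+\pi\cM_L\>.
\]
Thus $p\,vz=\alpha$, and $\beta=vz\in\Sigma_\cE$ is as required.
\end{proof}

\subsection{Construction of extensions with dependent defect}
\begin{proposition}\label{dep}
Assume that $K=K'$, that $(vK)_{vp}$ is $p$-divisible, and that $Kv$ is perfect. If (DRvr) fails, then $(K,v)$ has a Galois defect extension of degree $p$ with dependent defect.
\end{proposition}
\begin{proof}
By Lemma~\ref{basic} there are an admissible $\gamma=v\pi$, $\pi\in K$, and $a\in\cO_K$ such that $a\not\equiv_\gamma c^p$ for all $c\in K$. If $\chara K=0$, we may take $\pi=p$. Replacing $a$ by $a+1$ if necessary, we may assume that $va=0$. Let $\vartheta$ be a root of
\begin{equation}\label{pol}
X^p-a\;\mbox{ if }\chara K=0\>,\qquad X^p-\pi^{p-1}X-a\;\mbox{ if }\chara K=p\>,
\end{equation}
and put $L=K(\vartheta)$. Then $v\vartheta=0$ and $\vartheta^p\equiv_\gamma a$. The other roots are $\zeta_p^i\vartheta$, respectively $\vartheta+i\pi$, for $0<i<p$. So $L|K$ is Galois. Each of these roots differs from $\vartheta$ by an element of value $\lambda$, where $\lambda=\gamma/(p-1)$, respectively $\lambda=\gamma$. In both cases, $\lambda-\gamma/p\geq\lambda/p$.

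We claim that
\begin{equation}\label{far}
v(\vartheta-b)\><\>\gamma/p\qquad\mbox{for all $b\in\tilde K$ with }[K(b):K]<p\>.
\end{equation}
Otherwise $vb\geq0$ and $b^p\equiv_\gamma\vartheta^p\equiv_\gamma a$, and Lemma~\ref{average} contradicts the choice of $a$. In particular, $[L:K]=p$.

Write an arbitrary $f\in L^\times$ as $P(\vartheta)$, with $P\in K[X]$ of degree less than $p$. The roots $b_j\in\tilde K$ of $P$, listed with multiplicities, satisfy (\ref{far}). For each automorphism $\sigma\ne{\rm id}$ of $L|K$,
\[
\frac{\sigma f}{f}\>=\>\prod_j\left(1+\frac{\sigma\vartheta-\vartheta}{\vartheta-b_j}\right),
\]
and therefore
\begin{equation}\label{bound}
v\,\frac{\sigma f-f}{f}\>>\>\lambda-\frac{\gamma}{p}\>\geq\>\frac{\lambda}{p}\>>\>0\>.
\end{equation}
Hence $v\sigma=v$, so $\cE=(L|K,v)$ is unibranched.

By (\ref{bound}), the quotient of the norm of $f$ by $f^p$ has residue $1$. Thus $p\,vL\subseteq vK$ and $(Lv)^p\subseteq Kv$. As $Kv$ is perfect, $Lv=Kv$. To see that $vf\in vK$, scale $P$ so that the least value of its coefficients is $0$. By Gauss' Lemma, $P$ is then a unit times the product of the factors $X-b_j$ with $vb_j\geq0$ and $X/b_j-1$ with $vb_j<0$. At $\vartheta$, each factor has value in $[0,\gamma/p)$, so $0\leq vf<\gamma$. Hence $p\,vf$ lies in the $p$-divisible group $(vK)_{vp}$, and $vf\in vK$. This shows that $\cE$ is a defect extension.

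Taking $f=\vartheta$ gives $\lambda\in\Sigma_\cE$. If the defect were independent, then repeated use of Lemma~\ref{Sigma} would give $\beta\in\Sigma_\cE$ with $p\beta\leq\lambda$. This contradicts (\ref{bound}).
\end{proof}

\section{Semitame, deeply ramified and rdr fields}
\subsection{Approximate roots of additive polynomials}
The following lemma holds for every valued field $(F,v)$ of residue characteristic $p$. We will apply it to both fields of a finite extension.
\begin{lemma}\label{key}
Let $\gamma$ be admissible and $x,d_0,\ldots,d_n\in\cO_F$, where at least one $d_i$ is a unit. If
\[
\sum_{i=0}^n d_i^{\,p^{i+1}}x^{p^i}\>\equiv_\gamma\>0\>,
\]
then there is $y\in F$ with $v(x-y^p)\geq\gamma/(2p)^{n+1}$.
\end{lemma}
\begin{proof}
We use induction on $n$. With $z=\sum_{i=1}^n d_i^{\,p^i}x^{p^{i-1}}$, the hypothesis reads
\[
d_0^{\,p}x\>\equiv_\gamma\>(-z)^p\>.
\]
If $vd_0^{\,p}\leq\gamma/2$, then $y=-z/d_0$ satisfies $v(x-y^p)\geq\gamma/2$. This covers the case $n=0$. Otherwise, one of $d_1,\ldots,d_n$ is a unit and $vz\geq\gamma/(2p)$. So the induction hypothesis applies to $d_1,\ldots,d_n$ and $\gamma/(2p)$.
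\end{proof}

\subsection{Proof of Theorem~\ref{updown}}
Let $[L:K]=n$ be finite and $\gamma$ admissible. For every $x\in\cO_L$, linear dependence over $K$ yields a relation
\begin{equation}\label{rel}
\sum_{i=0}^n c_i\,x^{p^i}\>=\>0\>,\qquad c_i\in\cO_K\,,\quad\mbox{some $c_i$ a unit.}
\end{equation}

Assume that $(K,v)$ is an rdr field, and take $x\in\cO_L$. Choose $d_i\in\cO_K$ with $c_i\equiv_\gamma d_i^{\,p^{i+1}}$. Then Lemma~\ref{key} applies to $x$ with $F=L$. Hence $L$ is perfect modulo $\gamma/(2p)^{n+1}$.

Assume instead that $(L,v)$ is an rdr field, and take $a\in\cO_K$. Choose $x\in\cO_L$ with $x^{p^{n+1}}\equiv_\gamma a$. Raising (\ref{rel}) to the power $p^{n+1}$ gives
\[
\sum_{i=0}^n c_i^{\,p^{n+1}}a^{p^i}\>\equiv_\gamma\>0\>.
\]
So Lemma~\ref{key} applies to $a$ with $F=K$ and $d_i=c_i^{\,p^{n-i}}$. Hence $K$ is perfect modulo $\gamma/(2p)^{n+1}$.

In either case, $(vK)_{vp}$ and $(vL)_{vp}$ are $p$-divisible by Lemmas~\ref{basic} and~\ref{groups}. Part 3) of Lemma~\ref{basic} now shows that both fields are rdr fields.

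An arbitrary algebraic extension of an rdr field inherits (DRvp). It is the union of its finite subextensions, so it satisfies (DRvr) by part 1) of Lemma~\ref{basic}. Finally, the deeply ramified and the semitame fields are the rdr fields with (DRvg) and (DRst), respectively, and Lemma~\ref{groups} takes care of these axioms.
\qed

\subsection{Proof of Theorem~\ref{main}}\mbox{ }
\sn
1): Let $(K,v)$ be an rdr field. By Lemma~\ref{basic}, $(vK)_{vp}$ is $p$-divisible and $\crf(K,v)$ is perfect. Every Galois defect extension of degree $p$ of $K'$ is an rdr field by Theorem~\ref{updown}, so it has independent defect by Proposition~\ref{indep}.

Conversely, assume the three conditions. Then $Kv$ is perfect, being a residue field of the perfect field $\crf(K,v)$. Hence $K'v$ is perfect, and $(vK')_{vp}$ is $p$-divisible by Lemma~\ref{groups}. By Proposition~\ref{dep}, $(K',v)$ satisfies (DRvr), so it is an rdr field. By Theorem~\ref{updown}, so is $(K,v)$.
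\sn
2): By Theorem~\ref{updown} we may assume that $K=K'$. If $(K,v)$ is semitame, then $vK$ is $p$-divisible and $Kv$ is perfect. So a unibranched Galois extension of prime degree is tame unless it is a defect extension, and then its defect is independent by 1).

Conversely, assume the condition on extensions of prime degree. Suppose that there is $a\in K^\times$ such that $va\notin p\,vK$, or such that $va=0$ and the residue of $a$ is not a $p$-th power in $Kv$. Let $\vartheta$ be a root of (\ref{pol}), where $\pi\in K^\times$ is now chosen with $p\,v\pi>va$. Then $a/\vartheta^p$ has residue $1$. This is trivial in characteristic $0$. In characteristic $p$, the equation $a=\vartheta^p-\pi^{p-1}\vartheta$ forces $v\vartheta<v\pi$, and $a/\vartheta^p=1-(\pi/\vartheta)^{p-1}$.

Consequently, the Galois extension $K(\vartheta)|K$ has ramification index $p$ or an inseparable residue field extension of degree $p$. It is then unibranched of degree $p$, and it is neither tame nor a defect extension. This contradiction shows that $vK$ is $p$-divisible and $Kv$ is perfect. Now Proposition~\ref{dep} yields (DRvr), so $(K,v)$ is semitame.
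\qed

\subsection{Proof of Theorem~\ref{ram}}
The upward implications are special cases of Theorem~\ref{updown}. If $(K^r,v)$ is an rdr field, then $(K,v)$ satisfies (DRvr) by part 1) of Lemma~\ref{basic} and case b) of Lemma~\ref{average}. By Lemmas~\ref{basic} and~\ref{groups}, $(vK)_{vp}$ is $p$-divisible, so $(K,v)$ is an rdr field. By Lemma~\ref{groups}, (DRst) also descends from $K^r$ to $K$. Finally, $vK^r$ always satisfies (DRvg), since it is divisible by the primes other than $p$.
\qed

\end{document}
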